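# A one-step contraction proof of the convergence of Collective Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collective Monte Carlo moves $N$ particles by Metropolis–Hastings steps whose proposal depends on their empirical measure. Clarté, Diez and Feydy bounded the expected Wasserstein distance from this measure to the target by combining a mean-field coupling with an entropy method. We prove their theorem with neither tool. All the transition kernels fix the target and contract one common norm, so the error satisfies $e_{t+1}\le\rho e_t+\beta(N)$, where $\rho<1$ and $\beta(N)$ is the usual sampling error. The proof uses fewer hypotheses and removes the exponential growth in time from the bound.

## 1. The theorem, previous work, and what is new

### 1.1 Setting

Let $E\subset\mathbb R^d$ be compact, with diameter $D$. Let $\mathcal P(E)$ be the set of probability measures on $E$, and $\mathcal P_0(E)$ the subset with a continuous positive density. We identify a density with its measure. We write $\mu(f)=\int f\,d\mu$ and, for a Markov kernel $K$,
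$$Kf(x)=\int f(y)K(x,dy),\qquad (\mu K)(f)=\mu(Kf).$$
The only outside result we use is the Kantorovich–Rubinstein formula for the Wasserstein-1 distance [14, Remark 6.5]:
$$W(\mu,\nu)=\sup\{\mu(f)-\nu(f):\operatorname{Lip}f\le1\}.$$

The algorithm of [2] has three ingredients.

* A Lipschitz target probability density $\pi$ on $E$, with $0<m_0\le\pi\le M_0$.
* A nondecreasing Lipschitz function $h:[0,\infty)\to[0,1]$ with $h(u)=uh(1/u)$ for $u>0$. As is implicit in [2], we exclude $h\equiv0$; equivalently, $h(1)>0$.
* Proposal densities $\Theta_\mu(\cdot|x)\in\mathcal P_0(E)$, depending measurably on $x\in E$ and $\mu\in\mathcal P(E)$.

Let $K_\mu$ be the kernel that, from $x$, proposes $y\sim\Theta_\mu(\cdot|x)$, moves to $y$ with probability
$$h\left(\frac{\Theta_\mu(x|y)\,\pi(y)}{\Theta_\mu(y|x)\,\pi(x)}\right),$$
and otherwise stays at $x$. Put $\hat\mu_t=\frac1N\sum_{i=1}^N\delta_{X_t^i}$. Given the past, the algorithm draws
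$$X^i_{t+1}\sim K_{\hat\mu_t}(X^i_t,\cdot),\qquad\text{independently for }i=1,\dots,N.$$

The hypotheses of [2] are the following, for all values of the variables.

* **(H1)** $0<\kappa_-\le\Theta_\mu(y|x)\le\kappa_+$.
* **(H2)** $|\Theta_\mu(y|x)-\Theta_\nu(y'|x')|\le L\,(W(\mu,\nu)+|x-x'|+|y-y'|)$, with $L>0$.
* **(H3)** $W(\Theta_\mu(\cdot|x),\Theta_\nu(\cdot|x'))\le W(\mu,\nu)+|x-x'|$.
* **(H4)** $h\le\eta$ for some $\eta<1$.
* **(H5)** $\Theta_\mu(y|x)\ge c^-(\inf_E\mu/\pi)\,\pi(y)$ for $\mu\in\mathcal P_0(E)$, where $c^-:[0,1]\to(0,1]$ is nondecreasing.

With a constant $C$ depending only on $E$, and with $N\ge2$ if $d=2$, set
$$\beta(N)=\begin{cases}CN^{-1/2}&d=1,\\ CN^{-1/2}\log N&d=2,\\ CN^{-1/d}&d\ge3.\end{cases}$$

**Theorem A** (Clarté–Diez–Feydy [2, Theorem 2.9]). *Assume (H1)–(H5), and let the $X_0^i$ be i.i.d. with law $\mu_0\in\mathcal P_0(E)$. There are $C_1,C_2,C_3>0$ and $\lambda\in(0,1)$ such that, for all $N$ and $t$,*
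$$\mathbb E\,W(\hat\mu_t,\pi)\le C_1\beta(N)e^{C_2t}+C_3(1-\lambda)^{t/2}.$$

Here $\Theta$ and $h$ are regarded as fixed, and the constants may depend on $\mu_0$, $\pi$ and $E$. The constants obtained in [2] also involve $\Theta$ and $h$. Some dependence on the algorithm is unavoidable, since multiplying $h$ by a small number preserves the hypotheses and almost freezes the particles.

### 1.2 Previous work

The particle chain does not in general preserve $\pi^{\otimes N}$ [2, 13], so Theorem A is not a standard Metropolis–Hastings statement on $E^N$. The proof in [2] passes through the nonlinear flow $\mu_{t+1}=\mu_tK_{\mu_t}$ and has two halves.

1. To compare $\hat\mu_t$ with $\mu_t$, it couples the particles to $N$ independent nonlinear chains. This uses the existence of optimal maps in the Monge problem, a case analysis of the two acceptance decisions, and the sampling bound of Fournier and Guillin [6].
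2. To compare $\mu_t$ with $\pi$, it proves a maximum principle and a discrete entropy–dissipation inequality. Hypothesis (H4) is needed to absorb a second-order term.

The closest later work I know is Vuckovic's general treatment of nonlinear Markov chains [15]. Following Del Moral [3], it replaces the coupling by a sum of one-step sampling errors, assuming that $\mu\mapsto\mu K_\mu$ is Lipschitz. It also gives criteria for time-uniform bounds under further contraction or ergodicity assumptions. To reach Theorem A by that route, one must still prove the Lipschitz estimate for the nonlinear map and, separately, the convergence of $\mu_t$. I know of no complete proof of Theorem A in the literature other than the original.

### 1.3 The result

Let **(H2′)** be the case $\mu=\nu$ of (H2). It requires no continuity in $\mu$. Define the positive constants
$$\varepsilon=\frac{h(1)\kappa_-}{M_0},\qquad \ell=\frac L{m_0}+\frac{\kappa_+\operatorname{Lip}\pi}{m_0^2},\qquad A=2\ell\operatorname{Lip}h,\qquad \tau=\min\Big\{D,\frac{\varepsilon}{4A}\Big\}.$$
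Since $\Theta_\mu(\cdot|x)$ and $\pi$ both integrate to one, $\kappa_-\le M_0$. Thus $\varepsilon\le1$, and $\rho:=1-\varepsilon/2$ lies in $[1/2,1)$.

**Theorem 1.** *Assume only (H1) and (H2′). For any initial law of $(X_0^1,\dots,X_0^N)$ and all $t\ge0$,*
$$\mathbb E\,W(\hat\mu_t,\pi)\le\frac{2D}{\varepsilon\tau}\,\beta(N)+D\rho^{\,t}.$$

Theorem A follows with $C_1=2D/(\varepsilon\tau)$, any $C_2>0$, $C_3=D$ and $\lambda=1-\rho^2$.

The new step is to compare the particles directly with $\pi$. Every $K_\mu$ fixes $\pi$, so
$$\mu K_\mu-\pi=(\mu-\pi)K_\mu .$$
It is therefore enough to study one linear kernel at a time. The nonlinear flow never appears, and two different kernels are never compared. Both halves of the earlier argument are replaced by the three short checks in Lemma 2. To my knowledge, the time-uniform bound and the weaker hypotheses are also new for this algorithm.

The individual tools are classical. Lemma 2 combines Doeblin's minorization (see [12] for Metropolis kernels) with a Doeblin–Fortet inequality [4]. Merging these into a contraction is the idea behind the truncated metrics of Hairer and Mattingly [7], used for Metropolis kernels in [8]. Simultaneous contraction of a family of kernels appears as a hypothesis in adaptive MCMC [9, 10]. The lower bound in (2) below uses the same observation as [2, Lemma 2.19].

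Lemma 3 is the standard multiscale sampling bound [5, 6, 11], known also for non-identical laws [1, Lemma A.1]. Both [2] and [15] quote its i.i.d. version. We include its short proof.

## 2. Proof of Theorem 1

### 2.1 The kernel

Fix $\mu$ and drop it from the notation. For $u,v>0$, let $H(u,v)=u\,h(v/u)$. The relation $h(u)=uh(1/u)$ says that $H$ is symmetric. It is nondecreasing and $(\operatorname{Lip}h)$-Lipschitz in $v$, hence also in $u$. Put
$$g(x,y)=\frac{\Theta(y|x)}{\pi(y)},\qquad s(x,y)=H\big(g(x,y),g(y,x)\big).$$
The argument of $h$ in the acceptance probability is $g(y,x)/g(x,y)$, so
$$K(x,dy)=s(x,y)\,\pi(dy)+r(x)\,\delta_x(dy),\qquad r(x)=1-\int s(x,y)\,\pi(dy)\ge0.\tag{1}$$
By (H1) and (H2′), $g\ge\kappa_-/M_0$ and $g$ is $\ell$-Lipschitz in each variable. Since $H(u,u)=uh(1)$, the three properties of $H$ give
$$s(x,y)=s(y,x),\qquad s\ge\varepsilon,\qquad |s(x,y)-s(x',y)|\le A|x-x'|.\tag{2}$$
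In particular $r\le1-\varepsilon$.

### 2.2 A norm contracted by every kernel

For a finite signed measure $\sigma$ of total mass zero, let
$$\|\sigma\|=\sup_{f\in\mathcal F}\sigma(f),\qquad \mathcal F=\{f:E\to\mathbb R\ :\ \pi(f)=0,\ \ |f|\le\tau,\ \ \operatorname{Lip}f\le1\}.$$
If $\operatorname{Lip}f\le1$, then $\frac\tau D(f-\pi(f))\in\mathcal F$. Hence, for probability measures $\nu,\nu'$,
$$\|\nu-\nu'\|\le W(\nu,\nu')\le\frac D\tau\,\|\nu-\nu'\|.\tag{3}$$

**Lemma 2.** *For every $\mu$, we have $\pi K_\mu=\pi$, and $\|\sigma K_\mu\|\le\rho\|\sigma\|$ for all such $\sigma$.*

*Proof.* For bounded measurable $f$, the symmetry of $s$ gives
$$\pi(Kf)-\pi(f)=\iint s(x,y)\big(f(y)-f(x)\big)\,\pi(dx)\,\pi(dy)=0.$$
Thus $\pi K=\pi$. It remains to check that $Kf/\rho\in\mathcal F$ whenever $f\in\mathcal F$.

*Mean.* We have $\pi(Kf)=\pi(f)=0$.

*Size.* The measure $K(x,\cdot)-\varepsilon\pi$ is nonnegative and has mass $1-\varepsilon$. The integral of $f$ against it is $Kf(x)$. Hence $|Kf|\le(1-\varepsilon)\tau\le\rho\tau$.

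*Slope.* Apply (1) to the function $f-f(x')$ at the points $x$ and $x'$, and subtract:
$$Kf(x)-Kf(x')=r(x)\big(f(x)-f(x')\big)+\int\big(s(x,y)-s(x',y)\big)\big(f(y)-f(x')\big)\,\pi(dy).$$
Hence $\operatorname{Lip}(Kf)\le1-\varepsilon+2A\tau\le\rho$. ∎

### 2.3 The sampling error

**Lemma 3.** *Let $\hat\nu$ be the empirical measure of $N$ independent points of $E$, and let $\nu$ be the average of their laws. Then $\mathbb E\,W(\hat\nu,\nu)\le\beta(N)$, for a suitable $C$ depending only on $E$.*

*Proof.* Enclose $E$ in a half-open cube of diameter $R$. Cut it into $2^{dk}$ equal half-open cubes, and let $\mathcal Q_k$ consist of their nonempty intersections with $E$. Put $\sigma=\hat\nu-\nu$ and $S_k=\sum_{Q\in\mathcal Q_k}|\sigma(Q)|$. By independence, $\mathbb E\,\sigma(Q)^2\le\nu(Q)/N$. By Cauchy–Schwarz,
$$\mathbb E\,S_k\le\sum_{Q\in\mathcal Q_k}\sqrt{\nu(Q)/N}\le\sqrt{2^{dk}/N}.$$

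Let $\operatorname{Lip}f\le1$, and let $f_k$ equal $\inf_Qf$ on each $Q\in\mathcal Q_k$. Then $f_0$ is constant and $f_k\le f_{k+1}\le f\le f_k+R2^{-k}$. For any $n\ge0$, therefore,
$$\sigma(f)=\sigma(f-f_n)+\sum_{k=1}^n\sigma(f_k-f_{k-1})\le R2^{-n}+2R\sum_{k=1}^n2^{-k}S_k.$$
The right side does not depend on $f$. Taking $n=\lfloor d^{-1}\log_2N\rfloor$ gives
$$\mathbb E\,W(\hat\nu,\nu)\le2RN^{-1/d}+2RN^{-1/2}\sum_{k=1}^n2^{k(d/2-1)}.$$
The sum is at most $3$ if $d=1$, at most $\frac12\log_2N$ if $d=2$, and at most $4N^{1/2-1/d}$ if $d\ge3$. ∎

### 2.4 Conclusion

Let $\xi_{t+1}=\hat\mu_{t+1}-\hat\mu_tK_{\hat\mu_t}$. Given the past, the points $X^i_{t+1}$ are independent and the average of their laws is $\hat\mu_tK_{\hat\mu_t}$. So $\mathbb E\|\xi_{t+1}\|\le\beta(N)$, by Lemma 3 and (3). Since $\pi K_{\hat\mu_t}=\pi$,
$$\hat\mu_{t+1}-\pi=(\hat\mu_t-\pi)K_{\hat\mu_t}+\xi_{t+1}.$$
Lemma 2 holds for every pair $(\mu,\sigma)$, so it applies to each realization of $(\hat\mu_t,\hat\mu_t-\pi)$. Thus $e_t=\mathbb E\|\hat\mu_t-\pi\|$ satisfies
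$$e_{t+1}\le\rho\,e_t+\beta(N).$$
The definition of $\mathcal F$ gives $e_0\le\tau$, so $e_t\le\tau\rho^t+2\beta(N)/\varepsilon$. Multiplying by $D/\tau$ and using (3) proves Theorem 1, and with it Theorem A. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1 or Theorem A.

### 3.1 The explicit rate of the original proof

Theorem A does not specify $\lambda$, but its proof in [2] produces a value. Let
$$\mu_{t+1}=\mu_tK_{\mu_t},\qquad m=\inf_E\mu_0/\pi,\qquad\lambda_0=h(1)\,c^-(m),$$
and write $|\sigma|_1$ for the total mass of $|\sigma|$. The entropy argument of [2, §2.4] gives
$$|\mu_t-\pi|_1\le\|\mu_0/\pi-1\|_{L^2(\pi)}\,\big(1-2(1-\eta)\lambda_0\big)^{t/2}.\tag{4}$$
This rate can be faster than $\rho^t$ when $c^-(m)$ is much larger than $\kappa_-/M_0$. The next result shows that the same method recovers it, along with the mean-field limit, still uniformly in time.

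**Proposition 4.** *Assume (H1), (H2) and (H5), and let the $X_0^i$ be i.i.d. with law $\mu_0\in\mathcal P_0(E)$. Put $C_*=\frac{2D}{\varepsilon\tau}e^{8AD/\lambda_0}$. For all $t\ge0$:*

(a) $|\mu_t-\pi|_1\le(1-\lambda_0)^t\,|\mu_0-\pi|_1$;

(b) $\mathbb E\,W(\hat\mu_t,\mu_t)\le C_*\beta(N)$;

(c) $\mathbb E\,W(\hat\mu_t,\pi)\le C_*\beta(N)+\frac D2|\mu_0-\pi|_1(1-\lambda_0)^t$.

*Proof.* (a) By (1) and (2), each $\mu_t$ has a continuous density. Since $\mu_{t+1}-m\pi=(\mu_t-m\pi)K_{\mu_t}$, induction gives $\mu_t\ge m\pi$. Then (H5) gives $g_{\mu_t}\ge c^-(m)$, so $s_{\mu_t}\ge\lambda_0$. The kernel $K_{\mu_t}(x,\cdot)-\lambda_0\pi$ is therefore nonnegative, with mass $1-\lambda_0$. It maps $\mu_t-\pi$ to $\mu_{t+1}-\pi$, which proves (a).

(b) By (H2) and the Lipschitz property of $H$, we have $|s_\mu-s_\nu|\le A\,W(\mu,\nu)$. For $f\in\mathcal F$, (1) and (3) then give
$$|K_\mu f-K_\nu f|\le2\tau A\,W(\mu,\nu)\le2AD\,\|\mu-\nu\|.$$
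Because every kernel fixes $\pi$,
$$\hat\mu_{t+1}-\mu_{t+1}=(\hat\mu_t-\mu_t)K_{\hat\mu_t}+(\mu_t-\pi)(K_{\hat\mu_t}-K_{\mu_t})+\xi_{t+1}.$$
Put $a_t=\mathbb E\|\hat\mu_t-\mu_t\|$. Lemma 3 gives $a_0\le\beta(N)$. By Lemma 2, (a), $|\mu_0-\pi|_1\le2$ and $\rho\ge1/2$,
$$a_{t+1}\le\big(\rho+4AD(1-\lambda_0)^t\big)a_t+\beta(N)\le\rho\,e^{8AD(1-\lambda_0)^t}a_t+\beta(N).$$
The exponential factors are at least one, and their product over all $t\ge0$ is $e^{8AD/\lambda_0}$. Hence $a_t\le e^{8AD/\lambda_0}\beta(N)/(1-\rho)$, and (3) gives (b).

(c) Up to an additive constant, a 1-Lipschitz function on $E$ is bounded by $D/2$. So $W(\mu_t,\pi)\le\frac D2|\mu_t-\pi|_1$. Now combine (a) and (b). ∎

Under (H4) we have $\lambda_0\le\eta$, so $(1-\lambda_0)^2\le1-2(1-\eta)\lambda_0$. Also $|\mu_0-\pi|_1\le\|\mu_0/\pi-1\|_{L^2(\pi)}$. Thus (a) implies (4). Neither Theorem 1 nor Proposition 4 needs (H4). Both therefore cover the standard choice $h(u)=\min(1,u)$, for which exponential convergence in discrete time was left open in [2, Appendix B.3].

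### 3.2 Adaptive proposals

Section 2.4 uses only that, given the past, the particles move independently under a common kernel satisfying Lemma 2. So Theorem 1 holds unchanged if the proposal is any measurable function of the whole history, provided (H1) and (H2′) hold with fixed constants. The proposal may also put mass outside $E$, such moves being rejected, since (1) and (2) still hold.

For example, fix finitely many strictly positive Lipschitz probability densities $k_p$ on $\mathbb R^d$, such as Gaussians. On $E$, all mixtures $\sum_p w_p\,(k_p*\nu)$ with $\nu\in\mathcal P(E)$ satisfy (H1) and (H2′) with common constants, however the probability vector $(w_p)$ and the measure $\nu$ are chosen. With such kernels, Theorem 1 applies to the MoKA, MoKA-Markov and KIDS samplers of [2, §§3.3–3.4]. The first is non-Markovian, and for the other two the authors of [2] could not verify the hypotheses of Theorem A.

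## References

[1] E. Bayraktar and R. Wu, *Stationarity and uniform in time convergence for the graphon particle system*, arXiv:2008.10173.

[2] G. Clarté, A. Diez and J. Feydy, *Collective proposal distributions for nonlinear MCMC samplers: mean-field theory and fast implementation*, Electron. J. Stat. 16 (2022), no. 2, doi:10.1214/22-EJS2091. Numbering follows the latest version of arXiv:1909.08988.

[3] P. Del Moral, *Feynman–Kac Formulae*, Springer, 2004.

[4] W. Doeblin and R. Fortet, *Sur des chaînes à liaisons complètes*, Bull. Soc. Math. France 65 (1937), 132–148.

[5] R. M. Dudley, *The speed of mean Glivenko–Cantelli convergence*, Ann. Math. Statist. 40 (1969), 40–50.

[6] N. Fournier and A. Guillin, *On the rate of convergence in Wasserstein distance of the empirical measure*, Probab. Theory Related Fields 162 (2015), 707–738.

[7] M. Hairer and J. C. Mattingly, *Spectral gaps in Wasserstein distances and the 2D stochastic Navier–Stokes equations*, Ann. Probab. 36 (2008), 2050–2091.

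[8] M. Hairer, A. M. Stuart and S. J. Vollmer, *Spectral gaps for a Metropolis–Hastings algorithm in infinite dimensions*, Ann. Appl. Probab. 24 (2014), 2455–2490.

[9] J. Hofstadler, K. Łatuszyński, G. O. Roberts and D. Rudolf, *Almost sure convergence rates of adaptive increasingly rare Markov chain Monte Carlo*, arXiv:2402.12122.

[10] J. Hofstadler and D. Rudolf, *Error bounds for simultaneous Wasserstein contractive adaptive increasingly rare MCMC*, arXiv:2606.30018.

[11] B. Kloeckner, *Empirical measures: regularity is a counter-curse to dimensionality*, arXiv:1802.04038.

[12] K. L. Mengersen and R. L. Tweedie, *Rates of convergence of the Hastings and Metropolis algorithms*, Ann. Statist. 24 (1996), 101–121.

[13] B. Sprungk, S. Weissmann and J. Zech, *Metropolis-adjusted interacting particle sampling*, arXiv:2312.13889.

[14] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.

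[15] J. Vuckovic, *Propagation of chaos for nonlinear Markov chains*, arXiv:2602.07537.
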